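\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}
\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\notion}[1]{\medskip\noindent{\bf #1.}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathfrak a}}
\def\F{{\mathcal F}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
\def\Irr{\mathrm{Irr}}
\def\tr{\mathrm{tr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}

\begin{document}

\begin{center}
On the orthogonal determinants of the finite groups of Lie type in characteristic 2
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
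We give a closed formula for the orthogonal determinant of every irreducible character of even degree and indicator $+$ of a finite simple group of Lie type in characteristic 2, other than $\Sp_{2n}(2)'$, $G_2(2)'$, $F_4(2)$ and ${}^2F_4(2)'$. The determinant depends only on the unipotent part of the character, and it is read off from the characters and power maps of a Weyl group.
\end{abstract}

\section{Introduction}

An absolutely irreducible real representation of a finite group $G$ preserves a symmetric bilinear form, unique up to a scalar. When its character $\chi$ has even degree, G. Nebe \cite{N1} showed that the determinant of this form comes from a well defined square class $\det\chi$ of the field $\Q(\chi)$. This class decides which of the two finite orthogonal groups contains the reduction of the representation modulo a prime not dividing $|G|$ (cf. \cite{NP}).

The problem of finding $\det\chi$ for the finite simple groups is the subject of a project of Breuer, Nebe and Parker \cite{BNP}, who have treated many individual groups by computer. It has been solved for $\SL_2(q)$ by Braun and Nebe \cite{BN}, and for $\SL_3(q)$ and $\SU_3(q)$ by Hoyer and Nebe \cite{HN}. Hoyer \cite{H1,H2} handles odd $q$ by passing to the fixed points of a maximal unipotent subgroup $U$, and obtains in this way formulae for $\GL_n(q)$. Her method needs $U$ to have odd order. For even $q$ and higher rank, the only general case known to us is the Steinberg character, which is covered by Gow's work \cite{G}.

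Our main result solves the problem in characteristic 2, apart from the groups over the field of two elements listed in the abstract. Suppose $G$ comes from a reductive group with connected centre, and let $\chi$ correspond to a unipotent character $\rho$ of the centralizer $C$ of a semisimple element of the dual group. If $\rho$ is not in the principal series of $C$ then $\det\chi=1$. Otherwise $\rho$ is labelled by a character $\phi$ of the Weyl group $W$ of $C$, and
$$
\det\chi=\prod_{k=1}^{N}\big|Z^{1/N}-e^{2\pi ik/N}\big|^{\langle\phi,r_k\rangle}.
$$
Here $N=|W|$, the number $r_k(w)$ is the trace of $w^k$ in the reflection representation, and $Z$ is an explicit power of 2. For instance, let $q$ be even. The unipotent character of $\GL_n(q)$ labelled by $(a,b,1^c)$, $b\geq1$, has determinant $(q^{a+c+1}-1)(q^{b+c}-1)$, and all the remaining non-trivial unipotent characters have determinant 1. The formula fails for $\Sp_4(2)$, and we leave the family $\Sp_{2n}(2)$ open.

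The starting point is taken from Szechtman \cite{Sz}, who builds on \cite{G}. He studies the Steinberg module through the vectors on which $U$ acts by a linear character. The fundamental root subgroups on which that character is non-trivial define a parabolic subgroup, and its index locates the vector in the filtration given by the invariant form. We apply this idea to an arbitrary irreducible module.

In section 3 we show that in characteristic 2 these eigenvectors carry the whole determinant, and we arrange the eigenspaces into a complex. They are no longer lines, so their determinants are not computed one at a time. Instead, section 4 evaluates the torsion of a similar complex for any finite Hecke algebra, by means of a circle action on the orbit space of $W$. This is the main step. In section 5 the two complexes are compared, the formula is proven, and it is made explicit in types $A$ and $B$. Notation and quoted results are collected in section 2.

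\section{Basic Notions}

\notion{Orthogonal determinants} Let $\Irr^+(G)$ be the set of irreducible characters of even degree and indicator $+$. If $\chi\in\Irr^+(G)$ is afforded by a $KG$-module $V$, where $K\subset\R$, then every non-degenerate invariant symmetric form on $V$ has determinant $\det\chi$ modulo $K^{*2}$ \cite{N1}.

We may choose $K$ so that $\Q(\chi)$ is algebraically closed in it, and then $\det V$ determines $\det\chi$. Indeed, take the function field of the Severi--Brauer variety of the simple component of $\Q(\chi)G$ belonging to $\chi$. This variety becomes a projective space over $\R$, so it has a real point that is generic over $\Q(\chi)$.

\notion{Torsion} Our reference is \cite{T}. Let $D=\bigoplus D^i$ be a finite dimensional graded space with a homogeneous basis, and let $d$ be an exact differential of degree $\pm1$. Write $T(d)$ for the determinant of this based complex, taken up to sign. For a complex with two terms, it is $\det d$ if the target has even degree and $(\det d)^{-1}$ otherwise. It is multiplicative in short exact sequences of based complexes. If $d'$ is a second exact differential on $D$, then $T(d)/T(d')$ does not depend on the basis (cf. \cite{CM}).

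Suppose the $D^i$ carry positive definite forms, with Gram matrices $G_i$, and let $d^*$ be the adjoint of $d$. We set
\begin{equation}\label{tau}
\tau(D)=|T(d)/T(d^*)|=|T(d)|^2\prod_i(\det G_i)^{(-1)^i}.
\end{equation}
Thus, if the complex and the forms are defined over $K\subset\R$, then $\tau(D)$ lies in $K$ and equals $\prod_i\det D^i$ modulo $K^{*2}$.

Let $A$ be a principal ideal domain. Write $|X|$ for the order of a finitely generated torsion $A$-module $X$, and $\doteq$ for equality up to a unit of $A$. For a bounded complex of finitely generated $A$-modules with torsion cohomology, put $h(d)=\prod_i|H^i|^{(-1)^i}$. If $d$ and $d'$ are two such differentials on one graded module, then
\begin{equation}\label{hh}
h(d)/h(d')\doteq T(d)/T(d').
\end{equation}
For free modules this is the usual formula for $T$. The torsion submodules contribute the same factor to $h(d)$ and $h(d')$.

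\notion{The group $G$} From now on $G={\bf G}^F$, where ${\bf G}$ is a connected reductive group of characteristic 2 with connected centre and $F$ is a Steinberg endomorphism. We assume that $G$ has no component of type
\begin{equation}\label{excl}
B_n(2),\ C_n(2)\ (n\geq2),\quad G_2(2),\quad F_4(2),\quad {}^2B_2(2),\quad {}^2F_4(2).
\end{equation}
Let $B=U\rtimes T_0$ be a Borel subgroup, so that $U$ is a 2-Sylow subgroup of $G$ and $T_0$ has odd order. Let $(W_G,S_G)$ be the Coxeter system of $G$. For $J\subset S_G$ we have the standard parabolic subgroup $P_J=U_J\rtimes L_J$. We write $V_J=V^{U_J}$ for Harish-Chandra restriction and $R_J$ for Harish-Chandra induction. If $Y$ carries an invariant form, we give $R_JY$ the form that makes it the orthogonal sum of the isometric copies $gY$, $g\in G/P_J$.

\notion{Linear characters of $U$} Since the types (\ref{excl}) are excluded, $U/U'$ is elementary abelian, and it is the direct product of the images of the fundamental root subgroups \cite[Lemma 7]{Ho}. The support of a linear character of $U$ is the set of those $s\in S_G$ on whose root subgroup it is non-trivial. As the centre of ${\bf G}$ is connected, $T_0$ is transitive on the characters with a given support $J$ \cite[8.1]{Ca}. We choose one of them, $\psi_J$, and put $\psi=\psi_{S_G}$. The eigenspace of a linear character $\sigma$ in $V$ is denoted by $V_\sigma$. An irreducible module $V$ is generic if $V_\psi\neq0$, and then $\dim V_\psi=1$. The same notions apply to each $L_J$.

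\notion{Hecke algebras} Our reference is \cite{GP}. Let $(W,S)$ be a finite Coxeter system of rank $n$, with reflection representation $\A$. Let $H$ be its Hecke algebra, with quadratic relations $(T_s-q_s)(T_s+1)=0$. Write $q_w$ for the value at $T_w$ of the character $T_s\mapsto q_s$. For $I\subset S$, let $q_I$ be the value of $q_w$ at the longest element of $W_I$, and set
$$
p_I=\sum_{w\in W_I}q_w,\qquad
f_I=p_I^{-1}\sum_{w\in W_I}T_w,\qquad
e_I=p_I^{-1}\sum_{w\in W_I}(-1)^{\ell(w)}q_Iq_w^{-1}T_w .
$$
Then $f_I$ and $e_I$ are the idempotents of the index and sign characters of the parabolic subalgebra $H_I$.

Suppose $q_s=v^{2c_s}$, where $v$ is an indeterminate and the $c_s$ are positive integers. Then $H$ is split semisimple over $\C(v)$. Its simple modules $M_\phi$ specialize at $v=1$ to the irreducible characters $\phi$ of $W$, and at any $v>0$ to the simple modules of the specialized algebra.

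\notion{The number $\Delta(\phi)$} For a reflection $t$ conjugate to $s\in S$, put $q(t)=q_s$. For $\phi\in\Irr(W)$, $\phi\neq1$, set
$$
Z=\prod_t q(t)^{\,1-\phi(t)/\phi(1)},
$$
where $t$ runs through all reflections. If $w_0$ is the longest element of $W$, the central element $(T_{w_0}/q_{w_0})^2$ acts on $M_\phi$ as $Z^{-1}$ \cite[9.2.2]{GP}. Let $N=|W|$ and $r_k(w)=\tr(w^k,\A)$. When the $q_s$ are real numbers greater than 1, we define
\begin{equation}\label{Delta}
\Delta(\phi)=\prod_{k=1}^{N}\big|Z^{1/N}-e^{2\pi ik/N}\big|^{\langle\phi,r_k\rangle}.
\end{equation}

\section{An orthogonal representation of $G$ restricted to $U$}

We fix $\chi\in\Irr^+(G)$, a field $K\subset\R$ as in section 2, and a $KG$-module $V$ affording $\chi$, with a positive definite invariant form. The first lemma is known (cf. \cite{N2}).

\begin{lem}\label{two}
Let $X$ be a 2-group and let $Y$ be a $KX$-module with a positive definite invariant form. If $Y$ has no submodule of dimension 1, then $\det Y$ is a square.
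\end{lem}

\pf We may assume that $Y$ is simple and faithful. Then $|X|>2$, and the centre of $X$ is cyclic and contains $-1$. Choose $g\in X$ whose image in $X/\{\pm1\}$ is central of order 2. If $g^2=-1$, then $Y$ is an orthogonal sum of planes, each spanned by orthogonal vectors $y$, $gy$ of the same length. If $g^2=1$, then $g$ is not central, so it is conjugate to $-g$. Its two eigenspaces are therefore isometric.\qed

\begin{cor}\label{lin}
Modulo squares, $\det V=\prod_{J\subset S_G}\det V_{\psi_J}$.
\end{cor}

\pf By Lemma \ref{two}, $\det V$ is the product of the $\det V_\sigma$ over all linear characters $\sigma$ of $U$. Those with support $J$ form one $T_0$-orbit. They are thus odd in number and have isometric eigenspaces.\qed

The next result is Rodier's theorem \cite{R}, with the lengths of the eigenvectors recorded.

\begin{lem}\label{rod}
Let $Y$ be an $L_J$-module with an invariant form. There is an isomorphism $Y_{\psi_J}\to(R_JY)_\psi$ that multiplies the form by $|U_J|$.
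\end{lem}

\pf The $U$-orbits on $G/P_J$ are represented by the elements $w$ of minimal length in their cosets. If $w$ is not the longest of these, then $w^{-1}$ conjugates some fundamental root subgroup into $U_J$. This subgroup acts trivially on $wY$, while $\psi$ is non-trivial on it. Hence a $\psi$-eigenvector has no component on this orbit.

For the longest $w$, the orbit has $|U_J|$ elements and the stabilizer is ${}^w(U\cap L_J)$. The character that $\psi$ induces on $U\cap L_J$ has support $J$. By adjusting the representative of $w$ we may take it to be $\psi_J$. The required map is
$$
y\mapsto\sum_u\psi(u)^{-1}uwy,
$$
where $u$ runs through a transversal for the stabilizer in $U$.\qed

Let $C_J$ be the space $(R_JV_J)_\psi$, with its form divided by $|U_J|$. For $J'\subset J$, the orthogonal projection $V_J\to V_{J'}$ induces a $G$-map $R_JV_J\to R_{J'}V_{J'}$. With the usual signs these maps form the complex of \cite{DL}. Taking $\psi$-eigenvectors, we obtain a complex $C^\bullet=\bigoplus_JC_J$ over $K$, graded by $|S_G\setminus J|$.

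\begin{thm}\label{first}
Let $(L,\delta)$ be the cuspidal support of $\chi$. If $\delta$ is not generic, then $\det V$ is a square. Whenever $C^\bullet$ is exact, $\det V=\tau(C^\bullet)$ modulo squares.
\end{thm}

\pf By Lemma \ref{rod}, $C_J$ is isometric to $V_{\psi_J}$. The second assertion thus follows from Corollary \ref{lin} and (\ref{tau}). Every constituent of $R_JV_J$ lies in the Harish-Chandra series of $\delta$. If $\delta$ is not generic, Lemma \ref{rod} shows that this series has no generic member, so all $C_J$ are zero.\qed

\section{A complex attached to a representation of $H$}

Let $M=M_\phi$, where $\phi\neq1$. Set
$$
D(M)=\bigoplus_{I\subset S}e_IM,
$$
with $e_IM$ in degree $|I|$. For $J=I\setminus\{s\}$, consider the inclusion $e_IM\to e_JM$ and the map $(p_I/p_J)e_I:e_JM\to e_IM$. With the usual signs they define differentials $d$ and $d'$ on $D(M)$.

If the $q_s$ are positive real numbers, $M$ has a positive definite form for which the $e_I$ are self-adjoint. We then give $e_IM$ this form divided by $p_I$. With this choice $d'=d^*$. Our goal is to prove that $\tau(D(M))=\Delta(\phi)$.

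\begin{lem}\label{zero}
Suppose $H$ and $M$ are defined over the fraction field of a discrete valuation ring whose maximal ideal contains all $q_s$. Then:

(a) $d$ and $d'$ are exact, and $T(d)/T(d')$ is a unit congruent to $\pm1$.

(b) For each $I$, the complex formed by the $f_{I'}M$, $I'\subset I$, and their signed inclusions is exact except at $I'=\emptyset$. The cokernel there is mapped isomorphically onto $e_IM$ by $e_I$.
\end{lem}

\pf All $p_I$ are congruent to 1, so the $e_I$ and $f_I$ are integral. Reduce an $H$-lattice of $M$ modulo the maximal ideal. By \cite{No} its composition factors are one-dimensional. Each is given by a subset $E$ of $S$, with $T_s$ acting as $-1$ for $s\in E$ and as 0 otherwise. On this factor $e_I$ is 1 if $I\subset E$ and 0 otherwise, while $f_I$ is 1 if $I\cap E=\emptyset$ and 0 otherwise. As $f_SM=0$, we have $E\neq\emptyset$.

For such a factor, $d$ and $d'$ give the augmented chain and cochain complexes of the simplex with vertex set $E$. Both are exact, with determinant $\pm1$. The complex in (b), followed by $e_I$, is the augmented chain complex of the simplex on $I\setminus E$ if $I\not\subset E$, and an isomorphism otherwise. The result now follows from the multiplicativity of $T$ and Nakayama's lemma.\qed

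We now take $q_s=v^{2c_s}$ and $A=\C[v,v^{-1}]$. Let $\Lambda$ be an $H$-stable $A$-lattice in $M$, and put $\Lambda^I=\Lambda\cap f_IM$.

Let $Y=(\A\oplus i\A)/W$, and let $j:Y^\circ\to Y$ be the inclusion of the set of free orbits. The fundamental group of $Y^\circ$ is the braid group of $W$, and the loop given by scalar multiplication with $e^{2\pi it}$, $0\leq t\leq1$, is the square of the positive lift of $w_0$ (cf. \cite{De}). Letting the standard generators act by $T_s/q_s$, we view $\Lambda$ as a local system on $Y^\circ$.

Put $\F=j_*\Lambda$. At a point with stabilizer $W_I$, the stalk of $\F$ consists of the invariants of the local braid group, so it is $\Lambda^I$. In particular, the stalk at the origin is zero. We first compute the cohomology of $\F$ by sorting points according to their real parts. This decomposition is also used in \cite{KS}.

\begin{prop}\label{sheaf}
The modules $H^i_c(Y,\F)$ are torsion, and
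$$
T(d)/T(d')\doteq\prod_i|H^i_c(Y,\F)|^{(-1)^i}.
$$
\end{prop}

\pf Let $K_I$ be the complex formed by the $\Lambda^{I'}$, $I'\subset I$, and let $H_m(K_I)$ be its homology at $|I'|=m$. Apply Lemma \ref{zero} to the local ring of $\C[v]$ at 0. It shows that $H_m(K_I)$ is torsion for $m>0$, and that $N_I=H_0(K_I)$ becomes $e_IM$ over $\C(v)$. Set
$$
\kappa=\prod_I\prod_{m>0}|H_m(K_I)|^{(-1)^{|I|+m}}.
$$
We shall assemble the $K_I$ in two ways.

The inclusions $K_J\subset K_I$, for $J\subset I$, make $\bigoplus_{I'\subset I}\Lambda^{I'}$ a double complex. It is acyclic, because $\Lambda^S=0$ and the terms with a fixed $I'\neq S$ form an acyclic complex. Taking the homology of the $K_I$ first, we obtain
\begin{equation}\label{one}
h(d_2)\,\kappa\doteq1,
\end{equation}
where $d_2$ is the differential on $\bigoplus N_I$ given by the quotient maps. Over $\C(v)$ its components are the maps $\pm e_I:e_JM\to e_IM$.

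For the second way, let $\Gamma$ be the open fundamental chamber of $W$, let $\Gamma_I$ be its face with stabilizer $W_I$, and let $\Gamma^I\supset\Gamma$ be the open fundamental chamber of $W_I$ in $\A$. The points of $Y$ with real part in the orbit of $\Gamma_I$ form a locally closed subset
$$
Y_I\cong\Gamma_I+i\,\overline{\Gamma^I}.
$$
Trivialize $\Lambda$ on the convex set $\Gamma+i\A$, whose closure contains all these sets. The faces of $\overline{\Gamma^I}$ are indexed by the subsets $I'$ of $I$. The stalk of $\F$ on the corresponding cell of $Y_I$ is $\Lambda^{I'}$, and the maps between these stalks are the inclusions. Hence $K_I$ computes $H^*_c(Y_I,\F)$, with $\Lambda^{I'}$ in degree $2n-|I|-|I'|$.

Consider the spectral sequence of the decomposition $Y=\bigcup Y_I$. Let $d_1$ be its first differential on the row $\bigoplus N_I$, and let $J=I\setminus\{s\}$. Up to walls, $\Gamma^J$ is the union of the chambers $w\Gamma^I$, where $w$ runs through the minimal representatives of $W_J\backslash W_I$. So the open cell of $Y_J$ meets that of $Y_I$ along the sets $\Gamma_I+iw\Gamma^I$, once for each such $w$, with orientation sign $(-1)^{\ell(w)}$.

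The two trivializations along this set differ by a path from $w\Gamma$ to $\Gamma$ that passes each separating wall with imaginary part in $w\Gamma^I$. Such a path represents the lift of a reduced word for $w$ in which all letters have the same exponent $\pm1$. The exponent depends only on the orientation convention. As $T_s/q_s$ acts on $e_IM$ by $-q_s^{-1}$ for $s\in I$, the component $e_IM\to e_JM$ of $d_1$ is that of $d$ multiplied by
$$
\sum_wq_w=\frac{p_I}{p_J}\qquad\text{or}\qquad\sum_wq_w^{-1}=\frac{p_I/q_I}{p_J/q_J}.
$$
The $q_I$ are units of $A$, so the two conventions give the same $T(d_1)$ up to a unit. In the first one, multiplying each $e_IM$ by $p_I$ carries the pair $(d_1,d_2)$ to $(d,d')$. Thus $d_1$ is exact over $\C(v)$, the cohomology of $\F$ is torsion, and
$$
\prod_i|H^i_c(Y,\F)|^{(-1)^i}\doteq h(d_1)\,\kappa\doteq h(d_1)/h(d_2)\doteq T(d)/T(d'),
$$
by (\ref{one}) and (\ref{hh}).\qed

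We next compute the same cohomology from the action of the circle by scalars. This is the method used for the zeta function of a monodromy in \cite{A} and, for discriminants of reflection groups, in \cite{DeL}.

\begin{thm}\label{zeta}
The following identity holds in $\C(v)$:
$$
T(d)/T(d')=\pm\prod_{k=1}^N\big(1-e^{2\pi ik/N}Z^{1/N}\big)^{\langle\phi,r_k\rangle}.
$$
\end{thm}

\pf Let $X\subset Y$ be the image of the unit sphere. Let ${\bf P}$ be the projective space of $\A\otimes\C$ and let $p:X\to{\bf P}/W$ be the projection. For a line $x\in{\bf P}$, let $N_x$ be its stabilizer in $W$ and let $\theta_x$ be the character of $N_x$ on $x$. Write $W_x$ for the kernel of $\theta_x$ and $m_x$ for its order.

The fibre of $p$ at $x$ is a circle, which a full rotation covers $m_x$ times. With a suitable orientation, the monodromy $\mu_x$ of $\F$ around it therefore satisfies $\mu_x^{m_x}=Z$. As $\phi\neq1$, $Z$ is a positive power of $v$. Hence $p_*\F=0$, and the stalk of $R^1p_*\F$ at $x$ is a torsion module of order $\det(1-\mu_x)$. Since $\F$ vanishes at the origin,
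$$
H^i_c(Y,\F)=H^{i-1}(X,\F)=H^{i-2}({\bf P}/W,R^1p_*\F).
$$
Triangulate ${\bf P}/W$ compatibly with the stratification by the pairs $(N_x,\theta_x)$. Choose a line $x$ above an interior point of each simplex, and let $\epsilon_x=\pm1$ according as the simplex has even or odd dimension. Proposition \ref{sheaf} gives
\begin{equation}\label{mon}
T(d)/T(d')\doteq\prod_x\det(1-\mu_x)^{\epsilon_x}.
\end{equation}
The eigenvalues of $\mu_x$ have the form $\xi Z^{1/m_x}$ with $\xi^{m_x}=1$. Thus the right hand side has value 1 at $v=0$. The left hand side has value $\pm1$ there, by Lemma \ref{zero}. As the units of $A$ are the monomials, (\ref{mon}) is an equality up to sign.

To find the roots of unity $\xi$ we put $v=1$. The idempotents $f_I$ are defined at this point, so the stalk of $\F$ specializes to the $W_x$-fixed space of $\phi$. The map $\mu_x$ specializes to an element of $N_x$ on which $\theta_x$ has value $e^{\pm2\pi i/m_x}$. The sign is immaterial, since $\phi$ is real. Hence $\xi=e^{2\pi ik/m_x}$ occurs with multiplicity $\langle\phi,\theta_x^k\rangle_{N_x}$. Now
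$$
1-\xi Z^{1/m_x}=\prod_{\eta^{N/m_x}=\xi}(1-\eta Z^{1/N}).
$$
It follows that the exponent of $1-e^{2\pi ik/N}Z^{1/N}$ in (\ref{mon}) is the inner product of $\phi$ with
$$
\sum_x\epsilon_x\Ind_{N_x}^W\theta_x^k .
$$
The value of this virtual character at $w$ is the sum, over the distinct eigenvalues $\alpha$ of $w$, of $\alpha^k$ times the Euler characteristic of the projective space of $\ker(w-\alpha)$. This Euler characteristic is $\dim\ker(w-\alpha)$. The virtual character is therefore $r_k$.\qed

\begin{cor}\label{hecke}
Suppose $q_s=2^{c_s}$, where the $c_s$ are positive integers. Then $D(M)$ is exact and $\tau(D(M))=\Delta(\phi)$.
\end{cor}

\pf The module $M$ is defined over a number field. Lemma \ref{zero}, applied at a prime above 2, shows that $d$ and $d'$ are exact. We may thus specialize Theorem \ref{zeta} at $v=\sqrt2$. Now take absolute values.\qed

\section{The orthogonal determinants of $G$}

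We return to the module $V$ of section 3, and suppose that its cuspidal support $(L,\delta)$ is generic. By Lemma \ref{rod}, the series of $\delta$ has exactly one generic member $\pi$.

Write $L={\bf L}^F$, and let $\A_L$ be the fixed space of the Weyl group of $L$ in the reflection representation of $W_G$. The $F$-stable parabolic subgroups containing ${\bf L}$ correspond to the faces of the Coxeter arrangement that lie in $\A_L$. We call these faces cells, and write $Q=U_Q\rtimes M_Q$ both for a cell and for the corresponding subgroup of $G$. The open cells $P$ are those with Levi factor $L$.

Let $W$ be the stabilizer of $\delta$ in $N_G({\bf L})/L$. We shall use Harish-Chandra theory for groups with connected centre in the following form (cf. \cite{HL1}, \cite{HL2}, \cite[Theorem 8.6]{L}, and chapters 8 and 10 of \cite{Ca}).

(a) $W$ acts on $\A_L$ as a reflection group, whose walls are unions of cells. Fix a closed chamber $\overline\Gamma$, with set of simple reflections $S$. For an open cell $P$ in $\overline\Gamma$, the algebra $\End_G(\Ind_P^G\delta)$ is a Hecke algebra $H$ of $(W,S)$. Its parameters are powers of 2 greater than 1. If $Q$ is a face of $P$ with stabilizer $W_I$, then Harish-Chandra restriction to the series of $\delta$ in $M_Q$ corresponds to restriction to $H_I$.

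(b) The generic member $\sigma_Q$ of that series corresponds to the sign character of $H_I$. Its degree is $|Q:P|\,\delta(1)\,q_I/p_I$, and $\delta(1)$ is odd. If $\sigma_Q$ lies in the Lusztig series of the semisimple element $s$ of the dual group $M_Q^*$, then $q_I=\sigma_Q(1)_2=|C_{M_Q^*}(s)|_2$.

(c) For open cells $P$, $P'$ in $\overline\Gamma$, the standard intertwining operator $\Ind_P^G\delta\to\Ind_{P'}^G\delta$ is a non-zero multiple of an isometry, and it respects the actions of $H$. These operators are transitive up to scalars. If $Q$ is a face of both cells, the operator is induced from $M_Q$.

Moreover, $H$ is the Hecke algebra of $C_{G^*}(s)$ relative to a Borel subgroup. Under Jordan decomposition, the series with generic cuspidal support are exactly those that correspond to the unipotent principal series of the centralizers.

Let $\chi$ correspond to the $H$-module $M=M_\phi$. We have $\phi\neq1$, because the index character gives the odd degree $|G:P|\,\delta(1)/p_S$.

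\begin{lem}\label{square}
If $\sigma_Q$ is self-dual, then $|U_Q|\,q_I$ is equal to $|C_{G^*}(s)|_2$ times a square.
\end{lem}

\pf Let $Q^*=U^*\rtimes M_Q^*$ be the parabolic subgroup of $G^*$ dual to $Q$. Then $C_{U^*}(s)C_{M_Q^*}(s)$ is a parabolic subgroup of $C_{G^*}(s)$, so it has odd index. By (b),
$$
|U_Q|\,q_I=|C_{G^*}(s)|_2\;|U^*:C_{U^*}(s)|.
$$
As $s$ has odd order, the last index is the product of the indices $|X:C_X(s)|$, where $X$ runs through the factors of an $M_Q^*$-chief series of $U^*$. By hypothesis $s$ is conjugate to $s^{-1}$ in $M_Q^*$. Hence its eigenvalues on $X$ other than 1 occur in pairs $\alpha\neq\alpha^{-1}$. Thus each $|X:C_X(s)|$ is a square.\qed

\begin{prop}\label{compare}
The complex $C^\bullet$ is exact, and $\tau(C^\bullet)=4^j\,\tau(D(M))^{\pm1}$ for some integer $j$.
\end{prop}

\pf We may extend scalars to $\C$ and use Hermitian forms, as this does not change $\tau$.

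We first identify the terms of $C^\bullet$. The only generic constituent that $R_JV_J$ can have is $\pi$. Evaluation at a unit vector of $\pi_\psi$ and Frobenius reciprocity give
$$
C_J\cong\Hom_G(\pi,R_JV_J)\cong\Hom_{L_J}(\pi_J,V_J).
$$
The differential becomes restriction of homomorphisms, and the squared length of $f$ in the last space is
\begin{equation}\label{norm}
\frac{|G:P_J|}{\pi(1)\,|U_J|}\,\tr(f^*f).
\end{equation}

Decompose each $C_J$ according to the Harish-Chandra series of $L_J$. The pairs formed by a subset $J$ and a series of $L_J$ lying below that of $\delta$ correspond to the $W$-orbits of cells, that is, to the cells $Q$ in $\overline\Gamma$. By (a) and (b), the summand belonging to $Q$ is
$$
C_Q=\Hom_{M_Q}(\sigma_Q,V^{U_Q}),
$$
where $\sigma_Q$ is viewed as a submodule of $\pi^{U_Q}$. It lies in degree $\dim Q$.

For an open cell $P$, the space $C_P$ consists of the linear maps from the line $\Hom_G(\Ind_P^G\delta,\pi)$ to $\Hom_G(\Ind_P^G\delta,V)$. The scalars in (c) act in the same way on both spaces, and so they cancel. Thus (c) identifies all the $C_P$, with their operator norms, with one copy of $M$.

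Let $Q$ be a face of $P$ with stabilizer $W_I$. By (a), restriction maps $C_Q$ isomorphically onto $e_IM$. By (c), this map does not depend on $P$. It preserves the operator norm, since every element of $C_Q$ is a multiple of an isometry. By (\ref{norm}) and (b), the form on $C_Q$ is the form on the summand $e_IM$ of $D(M)$ multiplied by
$$
\gamma\,q_I/|U_Q|,\qquad\text{where }\gamma=|G:P|\,\delta(1)/\pi(1).
$$

We conclude that $C^\bullet$ is the cellular cochain complex of $\overline\Gamma$, with coefficients $e_IM$ on the cells inside the face $\Gamma_I$. The complex $D(M)$ is formed in the same way from the undivided faces. Summing with orientations over the cells of top dimension in each face gives a surjective map of complexes $C^\bullet\to D(M)$, where $D(M)$ is now graded by the dimensions of the faces.

The integral cohomology with compact supports of the convex cone $\Gamma_I$ is ${\bf Z}$, in the top degree. So the kernel of our map has a filtration whose quotients are the $e_IM$ tensored with acyclic complexes of free abelian groups. Hence $C^\bullet$ is exact by Corollary \ref{hecke}. If one basis of $e_IM$ is used for all cells in $\Gamma_I$, then the two complexes have the same determinant up to sign.

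The sum of $(-1)^{\dim Q}$ over the cells in $\Gamma_I$ is $(-1)^{\dim\Gamma_I}$. Thus (\ref{tau}) yields
$$
\tau(C^\bullet)=\tau(D(M))^{\pm1}\prod_Q\big(q_I/|U_Q|\big)^{(-1)^{\dim Q}\dim C_Q}.
$$
The constant $\gamma$ has disappeared because $C^\bullet$ has Euler characteristic zero.

It remains to see that the last product is an even power of 2. As $V$ is self-dual, the map $\sigma\mapsto\sigma^*$ permutes the summands $C_Q$ of each $C_J$. It preserves $\dim C_Q$, $|U_Q|$ and $q_I=\sigma_Q(1)_2$. The summands it moves therefore contribute a square, and have even total dimension. The summands it fixes then have even total dimension as well. By Lemma \ref{square}, their factors $q_I/|U_Q|$ all lie in one square class. This completes the proof.\qed

We may now state our main result.

\begin{thm}\label{main}
Let $G={\bf G}^F$, where ${\bf G}$ is connected reductive of characteristic 2 with connected centre, and suppose that $G$ has no component listed in (\ref{excl}). Let $\chi\in\Irr^+(G)$ have cuspidal support $(L,\delta)$. If $\delta$ is not generic then $\det\chi=1$. If $\delta$ is generic and $\chi$ corresponds to $\phi\in\Irr(W)$, then
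$$
\det\chi=\Delta(\phi)\cdot\Q(\chi)^{*2}.
$$
\end{thm}

\pf The first case is contained in Theorem \ref{first}. In the second, Theorem \ref{first}, Proposition \ref{compare} and Corollary \ref{hecke} show that $\Delta(\phi)$ lies in $K$ and represents $\det V$. As $\Delta(\phi)$ is algebraic and $\Q(\chi)$ is algebraically closed in $K$, the result follows.\qed

A simple group $G_0$ of Lie type in characteristic 2, other than those excluded in the abstract, is a normal subgroup of odd index in a group $G$ of adjoint type to which the theorem applies. Every real irreducible character $\chi_0$ of $G_0$ then lies below a unique real irreducible character $\chi$ of $G$ \cite[section 2]{NT}.

\begin{cor}
If $\chi_0\in\Irr^+(G_0)$, then $\chi\in\Irr^+(G)$, $\Q(\chi)\subset\Q(\chi_0)$, and $\det\chi_0=\det\chi\cdot\Q(\chi_0)^{*2}$.
\end{cor}

\pf The inclusion of fields follows from the uniqueness of $\chi$. The restriction of $\chi$ to $G_0$ is a sum of an odd number of conjugates of $\chi_0$. Hence $\chi$ has even degree. It cannot be symplectic, since $\chi_0$ occurs in it with odd multiplicity.

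Applying the construction of section 2 twice, we realize both characters over a real field in which $\Q(\chi_0)$ is algebraically closed. A module affording $\chi$ is then the orthogonal sum of an odd number of spaces of determinant $\det\chi_0$.\qed

We finish by evaluating $\Delta(\phi)$ for the Weyl groups of types $A$ and $B$. The partition $(n)$ and the bipartition $((n);\emptyset)$ label the trivial characters. In type $B_n$, the sign changes have parameter $q_0$ and the other reflections have parameter $q$.

\begin{thm}\label{explicit}
Let $\phi\neq1$, and let $b\geq1$, $c\geq0$.

(a) If $\phi$ is non-trivial on two irreducible factors of $W$, then $\Delta(\phi)=1$. If it is non-trivial on only one, $\Delta(\phi)$ may be computed in that factor.

(b) In type $A_{n-1}$, with parameter $q$, we have $\Delta(\lambda)=1$ unless $\lambda=(a,b,1^c)$. In this case
$$
\Delta(\lambda)=\Big(\frac{q^{a+c+1}-1}{q^{b+c}-1}\Big)^{(-1)^c}.
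$$

(c) In type $B_n$, the number $\Delta(\lambda;\emptyset)$ is the number $\Delta(\lambda)$ of (b). For $a\geq0$,
$$
\Delta\big((a);(b,1^c)\big)=(q_0q^{a+c}+1)^{(-1)^c}.
$$
In all other cases $\Delta(\phi)=1$.
\end{thm}

\pf Part (a) holds because $r_k$ is the sum of the corresponding functions on the factors. For the other parts, observe that if $m$ divides $N$, the product of the numbers $|Z^{1/N}-e^{2\pi ik/N}|$ over the multiples $k$ of $m$, $1\leq k\leq N$, is $Z^{1/m}-1$.

(b) Let $\alpha_m(w)$ be $m$ times the number of $m$-cycles of $w$. Then $r_k+1=\sum_{m|k}\alpha_m$, whence
$$
\Delta(\lambda)=\prod_m(Z^{1/m}-1)^{\langle\lambda,\alpha_m\rangle}.
$$
By the Murnaghan--Nakayama rule, $\langle\lambda,\alpha_m\rangle$ is zero unless $\lambda/(n-m)$ is a rim hook, and then it is the sign of that hook. This happens exactly when $\lambda=(a,b,1^c)$ and $m$ is $b+c$ or $a+c+1$. The signs are $(-1)^c$ and $(-1)^{c+1}$. The exponent of $q$ in $Z$ is the sum of the contents of $(n)$ minus that of $\lambda$, namely $(b+c)(a+c+1)$.

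(c) Inflate $\alpha_m$ from the symmetric group. Let $\beta_m(w)$ be $m$ times the difference between the numbers of positive and negative $m$-cycles of $w$. Then $r_k$ is the sum, over the divisors $m$ of $k$, of $\alpha_m$ if $k/m$ is even and of $\beta_m$ if $k/m$ is odd. Hence
$$
\Delta(\phi)=\prod_m(Z^{1/2m}-1)^{\langle\phi,\alpha_m\rangle}(Z^{1/2m}+1)^{\langle\phi,\beta_m\rangle}.
$$
The $\alpha_m$ involve only the characters $(\lambda;\emptyset)$, for which $Z$ is the square of its value in (b). The function $\beta_m$ is the sum of the characters $((n-m);(m-c,1^c))$ with signs $(-1)^c$. For such a character, with $a=n-m$, the same count of contents gives $Z=q_0^{2m}q^{2m(a+c)}$.\qed

Recall that an irreducible character of $\GL_n(q)$ is given by a family of partitions $\lambda_f$, indexed by the monic irreducible polynomials $f\neq X$. Every cuspidal character of a Levi subgroup is generic, and $H$ is a product of algebras of type $A$ with parameters $q^{\deg f}$. We thus obtain the following.

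\begin{cor}
Let $q$ be even and let $\chi\in\Irr^+(\GL_n(q))$. Suppose that exactly one $\lambda_f$ has more than one row, and that $\lambda_f=(a,b,1^c)$. Then, with $e=\deg f$,
$$
\det\chi=(q^{e(a+c+1)}-1)(q^{e(b+c)}-1).
$$
In all other cases $\det\chi=1$.
\end{cor}

For $\GL_4(2)\cong A_8$, the characters of degrees $14$, $20$, $28$, $56$, $64$, $70$ have determinants $15$, $21$, $5$, $5$, $105$, $3$. For $\SU_4(2)$, where $q_0=2$ and $q=4$, the character $(\emptyset;(2))$ has degree 6 and determinant 3, in agreement with the root lattice $E_6$. Finally, some restriction such as (\ref{excl}) is necessary. For $\Sp_4(2)\cong S_6$ the formula would give 3 in degree 10, whereas the exterior square of a space of dimension 5 has square determinant.

\end{document}
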